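\documentclass[amsmath,amssymb,aps,pra,onecolumn]{revtex4-2}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newcommand{\OR}{\Omega_{\mathrm R}}
\newcommand{\sig}{\bm{\sigma}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Averaging method of arbitrary order for Rabi oscillations in a two-level system:\\ convergence at every detuning and field strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an Averaging Method (AM) of arbitrary order $N$ for the semiclassical Rabi problem, with level separation $\hbar\Omega$, field frequency $\omega$ and Rabi frequency $\OR$. One unitary formula covers resonance, non-resonance and all multiphoton resonances. We prove that it converges factorially for all values of the parameters, with explicit error bounds. For $|\omega-\Omega|\le\omega$ and small $\epsilon=\OR/\omega$, the error is $\mathcal O(\epsilon^{N})+\mathcal O(\epsilon^{2N-1})\,\OR t$. We also prove that the order needed for a given error per period is bounded in terms of the single ratio $\OR/(\omega+\Omega)$, which need not be small. At infinite order the method gives the exact half-period propagator and the exact oscillation frequency. From these we obtain a sum rule for all resonance frequencies and an elementary expression for the Bloch--Siegert shift that is provably within $1\%$ at any field strength. Finally, we determine exactly how the oscillations depend on an initial phase difference between the levels.
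\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Averaging Method (AM) looks for a periodic change of variables that turns a periodically forced equation into an autonomous one, up to a remainder~\cite{Sanders}. One step recurs at every order: a periodic function is split into its mean and its oscillating part,
\begin{equation}\label{split}
f(\tau)=\overline f+\widetilde f(\tau),\qquad \overline f=\frac1{2\pi}\int_0^{2\pi}f(\tau)\,d\tau ,
\end{equation}
and $\widetilde f$ is absorbed in the change of variables. The latter is normally a truncated power series in a small parameter.

Rabi oscillations~\cite{Rabi} of a two-level system (2LS) are a standard test of such methods. Let $\hbar\Omega$ be the level separation, $\omega$ the field frequency and $\OR$ the Rabi frequency, with $\Delta=\omega-\Omega$ and $\Sigma=\omega+\Omega$. Chalkopiadis and Simserides~\cite{CS} worked out the first and second order AM for this problem. They needed one set of formulas for $\Delta\ne0$, with $\OR/\Delta$, $\OR/\Sigma$ and $\OR/\omega$ all small, and another for $\Delta=0$. They judged the accuracy against numerical solutions.

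Explicit error bounds have since been proved for the Rotating Wave Approximation (RWA)~\cite{OneBound} and, by Dey \textit{et al.}, for every order of the Floquet--Magnus expansion~\cite{Dey}; see also Refs.~\cite{Unbounded,Assi}. The bounds of Ref.~\cite{Dey} are small for weak fields near the main resonance, and they do not assert convergence as the order grows. Barata's expansion, which is free of secular terms, converges for small $\Omega$~\cite{Barata}. Truncations of the Floquet matrix always converge, but the proven cutoffs grow with the elapsed time~\cite{MizutaFujii} or with the period times the size of the Hamiltonian~\cite{Mizuta}, and the matrix must still be exponentiated or diagonalized. Exact representations are known in terms of Heun functions~\cite{XieHai,SSH,Follia}, a Hill determinant for the quasienergy~\cite{Guo}, and explicitly evaluated series of Dyson type~\cite{Warnock}.

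Our change of variables follows a periodic Bloch vector, i.e., a Lewis--Riesenfeld invariant~\cite{LR}. The ingredients are known. Three-term recurrences for this problem go back to Refs.~\cite{AT,Stenholm}, and solving them backwards is Miller's algorithm~\cite{Gautschi}. The closest earlier work is that of Schmidt~\cite{Schmidt}. He truncated the Fourier series of the periodic Bloch vector, recovered the wave function by a phase integral, and located the resonances as zeros of a tridiagonal determinant.

We add the following results, which to our knowledge are new. The truncated scheme obeys explicit error bounds and converges for all parameters, with a secular error that is quadratic in the size of the last harmonics (Theorem~\ref{th:long}). The required order is bounded uniformly in $\Omega/\omega$, through all multiphoton resonances and in the adiabatic limit (Theorem~\ref{th:uniform}). With the right normalization, the scheme tends to the half-period propagator itself (Theorem~\ref{th:exact}). The resonance frequencies obey an exact sum rule, and the highest one has a narrow elementary enclosure (Theorem~\ref{th:res}). No numerical simulation is used.

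Section~\ref{sec:RWA} fixes the notation and recalls the RWA. Section~\ref{sec:AM} presents the AM and its error bounds. Section~\ref{sec:results} treats two initial conditions and compares with earlier approximations, and Sec.~\ref{sec:conclusion} concludes. The proofs are in the Appendices.

\section{Rabi oscillations within and beyond the Rotating Wave Approximation}
\label{sec:RWA}

The amplitudes of the lower and the upper level obey
\begin{equation}
\dot C_1=i\OR\cos(\omega t)\,e^{-i\Omega t}C_2,\qquad
\dot C_2=i\OR\cos(\omega t)\,e^{i\Omega t}C_1 ,
\end{equation}
and $P_j=|C_j|^2$. We take $\omega,\OR>0$ and $\Omega,t\ge0$, and put
\begin{equation}
\tau=\omega t,\qquad \epsilon=\frac{\OR}{\omega},\qquad \nu=\frac\Omega\omega,\qquad \mu=\frac{\OR}{\Sigma}=\frac{\epsilon}{1+\nu}.
\end{equation}
A prime means $d/d\tau$. The spinor $\psi=(C_2e^{-i\Omega t/2},\,C_1e^{i\Omega t/2})^T$ satisfies
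\begin{equation}\label{schr}
i\psi'=H\psi,\qquad H=\tfrac12\,\bh\cdot\sig,\qquad \bh=(-2\epsilon\cos\tau,\,0,\,\nu),
\end{equation}
where $\sig$ is the vector of Pauli matrices. We write $\psi(\tau)=U(\tau)\psi(0)$ and $U(\tau_2,\tau_1)=U(\tau_2)U(\tau_1)^\dagger$. Errors in $U$ are measured in the operator norm, which also bounds the error in $P_1$ and $P_2$ for every initial state. Bloch vectors evolve by
\begin{equation}\label{bloch}
\bS'=\bh\times\bS .
\end{equation}

The RWA keeps only the terms that oscillate at the frequency $\Delta$. For $C_1(0)=1$, $C_2(0)=0$ it gives
\begin{equation}\label{P10}
P_1=1-\sin^2\!\alpha\,\sin^2\lambda t .
\end{equation}
For $C_1(0)=e^{i\theta}/\sqrt2$, $C_2(0)=e^{i\phi}/\sqrt2$ it gives~\cite{CS}
\begin{equation}\label{Phh}
P_1=\tfrac12-\sin\alpha\cos\alpha\cos(\theta-\phi)\sin^2\lambda t+\tfrac12\sin\alpha\sin(\theta-\phi)\sin2\lambda t .
\end{equation}
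Within the RWA, $2\lambda=\sqrt{\OR^2+\Delta^2}$, $\sin\alpha=\OR/2\lambda$ and $\cos\alpha=\Delta/2\lambda$. In Sec.~\ref{sec:results} we find the values of $\lambda$ and $\alpha$ that make both formulas exact at every half period of the field.

\section{Averaging Method}
\label{sec:AM}

\subsection{Order $N$ AM}

To a real sequence $c=(c_0,c_1,\dots)$ we attach the periodic vector $\bS[c]=(X,Y,Z)$ with
\begin{equation}\label{ansatz}
X=2\nu\sum_{n\ \rm odd}\frac{c_n}{n}\cos n\tau,\qquad
Y=2\sum_{n\ \rm odd}c_n\sin n\tau,\qquad
Z=c_0+2\sum_{n\ \rm even}c_n\cos n\tau .
\end{equation}
All sums run over $n\ge1$. Its mean square length is
\begin{equation}\label{rms}
\|\bS\|_2^2=c_0^2+2\sum_{n}c_n^2+2\nu^2\sum_{n\ \rm odd}\frac{c_n^2}{n^2}.
\end{equation}
Substitution in Eq.~\eqref{bloch} leaves the residual
\begin{equation}\label{residual}
\br=\bS'-\bh\times\bS=2\Big(0,\ \sum_{n\ \rm odd}R_n\cos n\tau,\ -\sum_{n\ \rm even}R_n\sin n\tau\Big),
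\end{equation}
\begin{equation}
R_n=d_nc_n-\epsilon\,(c_{n-1}+c_{n+1}),\qquad
d_n=\begin{cases}n,&n\ \text{even},\\ n-\nu^2/n,&n\ \text{odd}.\end{cases}
\end{equation}
At order $N\ge1$ we set $c_n=0$ for $n>N$ and
\begin{equation}\label{rec}
c_N=\frac{\epsilon^N}{N!},\qquad c_{n-1}=\frac{d_n}{\epsilon}\,c_n-c_{n+1}\quad(n=N,\dots,1).
\end{equation}
We call the resulting vector $\bS_N$. Its coefficients are polynomials in $\epsilon$ and $\nu$, and the only nonzero $R_n$ is $R_{N+1}=-\epsilon c_N$. For \textit{first order} and \textit{second order},
\begin{align}
\bS_1&=\big(2\nu\epsilon\cos\tau,\ 2\epsilon\sin\tau,\ 1-\nu^2\big),\\
\bS_2&=\big(2\nu\epsilon\cos\tau,\ 2\epsilon\sin\tau,\ 1-\nu^2-\tfrac12\epsilon^2+\epsilon^2\cos2\tau\big).
\end{align}
For \textit{third order},
\begin{equation}
c_3=\frac{\epsilon^3}6,\quad c_2=\frac{\epsilon^2}{2}\Big(1-\frac{\nu^2}9\Big),\quad
c_1=\epsilon\Big(1-\frac{\nu^2}9-\frac{\epsilon^2}6\Big),\quad c_0=(1-\nu^2)\frac{c_1}{\epsilon}-c_2 .
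\end{equation}

Suppose that $\bS_N$ never vanishes; each bound below guarantees this. Let $\bn=\bS_N/|\bS_N|$. A smooth curve cannot cover the sphere, so there is a constant unit vector $\bp$ with $\bn(\tau)\neq-\bp$ for all $\tau$. Define
\begin{equation}\label{Wf}
W=\frac{1+(\bn\cdot\sig)(\bp\cdot\sig)}{\sqrt{2(1+\bp\cdot\bn)}}\in SU(2),\qquad
f=\bh\cdot\bn+\frac{\bp\cdot(\bn\times\bn')}{1+\bp\cdot\bn}.
\end{equation}
We split $f$ as in Eq.~\eqref{split} and make the periodic change of variables $\psi=W\exp(-\frac i2\,\bp\cdot\sig\int_0^\tau\widetilde f)\,y$. By Appendix~\ref{app:U}, Eq.~\eqref{schr} becomes the averaged equation $iy'=\frac12\overline f\,\bp\cdot\sig\,y$, plus a remainder of norm at most $|\br|/(2|\bS_N|)$. Dropping the remainder gives the \textit{order $N$ AM propagator}
\begin{equation}\label{UN}
U_N(\tau)=W(\tau)\exp\Big[-\frac i2\Big(\overline f\,\tau+\int_0^\tau\widetilde f\Big)\bp\cdot\sig\Big]W(0)^\dagger .
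\end{equation}
It is unitary and independent of $\bp$. It requires $N$ scalar recursion steps and the integral of one explicit function over one period. No eigenvalue problem is solved.

It is essential not to expand $1/|\bS_N|$. Already at first order, an expansion in $\epsilon$ would produce powers of
\begin{equation}
\frac{\epsilon}{1-\nu^2}=\frac12\Big(\frac{\OR}{\Delta}+\frac{\OR}{\Sigma}\Big),
\end{equation}
and with them the small denominator that separates the two cases of Ref.~\cite{CS}.

Appendix~\ref{app:U} gives a first, directly computable bound:
\begin{equation}\label{basic}
\|U-U_N\|\le\frac{\eta_N}{1-2\eta_N}\,\omega t\qquad\text{whenever}\qquad \eta_N:=\frac{\epsilon\,c_N}{\|\bS_N\|_2}<\frac12 .
\end{equation}

\subsection{Convergence and long times}

Choose an integer $m\ge1$ such that $d_n\ge5\epsilon/2$ for all $n>m$. Since $d_n\ge n-\nu$ for $n\ge\nu$, any $m\ge\max(1,\nu+5\epsilon/2-1)$ will do. Put
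\begin{equation}\label{delta}
\delta_N=\prod_{n=m+1}^{N}\frac{\epsilon}{d_n-\epsilon/2},\qquad \delta_m=1 .
\end{equation}
Every factor is at most $1/2$. At fixed parameters, $\delta_N=\mathcal O(N^{\epsilon/2}\epsilon^N/N!)$.

\begin{theorem}\label{th:long}
Let $\epsilon>0$ and $\nu\ge0$ be arbitrary. If $N\ge m$, $\epsilon\delta_N\le1/5$ and $\delta_{N+1}\le1/10$, then for all $t\ge0$
\begin{equation}\label{main}
\|U-U_N\|\le 7\,\delta_{N+1}+5\,\delta_N\delta_{N+1}\,\OR t .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:long}. The hypotheses hold for all large $N$, so the AM converges factorially at every point of the parameter space, uniformly on bounded time intervals. For $|\Delta|\le\omega$ and $\epsilon\le2/3$ we may take $m=1$. As $\epsilon\to0$ we then have
\begin{equation}\label{orders}
\|U-U_N\|\le\mathcal O(\epsilon^N)+\mathcal O(\epsilon^{2N-1})\,\OR t ,
\end{equation}
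uniformly in $\Delta$. The ratio $\OR/\Delta$ plays no role.

\subsection{One ratio for all detunings}

The threshold $m$ grows like $1/\omega$ at low frequency. The next result shows that the order needed for a given accuracy per period does not.

\begin{theorem}\label{th:uniform}
Define $\beta>0$ by $\sinh\beta=1/(4\mu)$, and let $K$ be a positive odd integer with $\sinh K\beta\ge8\mu K$. Take $N=K$ if $\nu\ge2K$, and $N=\lceil(4+6\mu)K\rceil$ otherwise. Then for all $t\ge0$
\begin{equation}\label{uniform}
\|U-U_N\|\le\frac{4\mu K}{\sinh K\beta}\,\omega t\le4K(2\mu)^{K+1}\,\omega t .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:uniform}. For every $\mu$, all large odd $K$ are admissible, and the first bound decays exponentially in $K$. Thus $\mu=\OR/\Sigma$ replaces the three ratios of Ref.~\cite{CS}, and it sets only the speed of convergence. The estimate includes the limit $\omega\to0$ at fixed $\Omega$ and $\OR$, where $\epsilon\to\infty$ and infinitely many multiphoton resonances are crossed.

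\subsection{Infinite order AM}

The value chosen for $c_N$ in Eq.~\eqref{rec} does not affect $U_N$. Its purpose is to give a meaning to the length of $\bS_N$.

\begin{theorem}\label{th:exact}
As $N\to\infty$, each $c_n$ tends to a limit $\J_n(\epsilon,\nu)$, and $n!\,\J_n/\epsilon^n\to1$ as $n\to\infty$. The vector $\bS=\bS[\J]$ is a nonzero solution of Eq.~\eqref{bloch}, and
\begin{equation}\label{half}
i\sigma_z\,U(\tau+\pi,\tau)=\cos\frac{\pi\lambda}{\omega}+i\,\bS(\tau)\cdot\sig ,
\end{equation}
where $0<\lambda<\omega$ is given by
\begin{equation}\label{lambda}
\cos\frac{\pi\lambda}{\omega}=\frac\pi2\int_0^\nu\J_0(\epsilon,x)\,dx,\qquad
\sin^2\frac{\pi\lambda}{\omega}=\J_0^2+2\sum_{n}\J_n^2+2\nu^2\sum_{n\ \rm odd}\frac{\J_n^2}{n^2}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:exact}. The quasienergies are $\pm\hbar(\omega/2-\lambda)$ modulo $\hbar\omega$. At $\nu=0$ the $\J_n$ are the Bessel functions $J_n(2\epsilon)$. The first of Eqs.~\eqref{lambda} therefore extends the familiar high-frequency quasienergy $\frac12\hbar\Omega J_0(2\epsilon)$~\cite{Shirley} to an identity valid at all frequencies.

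\section{Results with RWA, order $N$ and infinite order AM}
\label{sec:results}

From now on $\bS$ and $\lambda$ are those of Theorem~\ref{th:exact}. Since $Y(0)=0$, we can define $\alpha$ by
\begin{equation}\label{alpha}
\bn_0=\bS(0)/|\bS|=(\sin\alpha,\,0,\,\cos\alpha).
\end{equation}
The symmetry $H(\tau+\pi)=\sigma_zH(\tau)\sigma_z$ gives $U(\tau+\pi)=\sigma_zU(\tau)\sigma_zU(\pi)$. By Eq.~\eqref{half},
\begin{equation}\label{strobe}
U(\tau+k\pi)=(-i\sigma_z)^k\,U(\tau)\,\exp\Big(\frac{ik\pi\lambda}{\omega}\,\bn_0\cdot\sig\Big),\qquad k=0,1,2,\dots
\end{equation}
The first factor does not change the probabilities. The last one rotates the initial Bloch vector $\mathbf s_0$ about $\bn_0$ by the angle $-2k\pi\lambda/\omega$.

Because $0<\lambda<\omega$, averaging this rotation over $k$ leaves only the projection of $\mathbf s_0$ on $\bn_0$, and $\bn_0$ evolves into $\bS(\tau)/|\bS|$. With $P_1=(1-s_z)/2$, the long-time mean is exactly
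\begin{equation}\label{mean}
\langle P_1\rangle=\frac12-\frac{\J_0}{2|\bS|}\;\mathbf s_0\cdot\bn_0 .
\end{equation}

\subsection{Initial condition (1,0)}

Here $\mathbf s_0=(0,0,-1)$. Carrying out the rotation shows that Eq.~\eqref{P10} is exact at all times $t=k\pi/\omega$, with $\lambda$ and $\alpha$ from Eqs.~\eqref{lambda} and~\eqref{alpha}.

When $\J_0=0$, Eq.~\eqref{mean} gives equal mean populations. By Eq.~\eqref{lambda}, $\J_0=0$ is equivalent to Shirley's resonance condition $\partial\lambda/\partial\Omega=0$~\cite{Shirley,Schmidt}. To describe its solutions, we introduce two symmetric matrices indexed by the positive odd integers, with nonzero entries
\begin{equation}\label{AB}
A_{nn}=\frac1{n^2},\qquad B_{11}=\frac12,\qquad B_{nn}=\frac{2}{n^2-1}\ \ (n\ge3),\qquad B_{n,n+2}=\frac1{(n+1)\sqrt{n(n+2)}} .
\end{equation}

\begin{theorem}\label{th:res}
Let $\omega_1^2\ge\omega_2^2\ge\dots$ be the eigenvalues of the positive operator $\Omega^2A+\OR^2B$. Then
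\begin{equation}\label{sumrule}
\J_0=\prod_{k\ge1}\Big(1-\frac{\omega_k^2}{\omega^2}\Big),\qquad
\sum_{k\ge1}\omega_k^2=\frac{\pi^2}{8}\,\Omega^2+\OR^2 ,
\end{equation}
so the $\omega_k$ are the resonance frequencies. Moreover, for all $\Omega$ and $\OR$,
\begin{equation}\label{BS}
0\le\omega_1-\omega_*\le\frac{\omega_*-\Omega}{100},\qquad
\omega_*^2:=\frac59\Omega^2+\frac38\OR^2+\sqrt{\Big(\frac49\Omega^2+\frac18\OR^2\Big)^2+\frac{\OR^4}{12}} .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:res}. For weak fields $\omega_k\to\Omega/(2k-1)$. The sum rule says that the field-induced changes of all the $\omega_k^2$ add up to exactly $\OR^2$, however strong the field is. Many accurate approximations to the Bloch--Siegert shift $\omega_1-\Omega$ are known~\cite{BS,Shirley,Stenholm,Yan,Schmidt}, including low truncations of the resonance condition such as $\omega_*$. What Eq.~\eqref{BS} adds is a proven accuracy over the whole range of field strengths.

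\subsection{Initial condition (1/2,1/2)}

Now $\mathbf s_0=(\cos(\theta-\phi),\sin(\theta-\phi),0)$. The same rotation shows that Eq.~\eqref{Phh} is exact at all times $t=k\pi/\omega$. The amplitude of this sinusoid and the long-time mean are
\begin{equation}\label{amp}
\mathcal A=\frac{|\sin\alpha|}{2}\sqrt{1-\sin^2\!\alpha\cos^2(\theta-\phi)},\qquad
\langle P_1\rangle=\frac12-\frac{\J_0\sin\alpha}{2|\bS|}\cos(\theta-\phi).
\end{equation}
These formulas give, for all parameters, the phase control of the amplitude and of the vertical displacement observed in Ref.~\cite{CS}.

At $\Delta=0$ the RWA predicts that the oscillations vanish for $\theta=\phi$. In the full problem, for $0<\epsilon\le4/5$, no phase difference removes them. Indeed, $d_1=0$ gives $\J_0=-\J_2$. Also $m=1$ is admissible, so the ratios $\J_n/\J_{n-1}$ with $n\ge2$ are the positive numbers $\hat\rho_n$ of Appendix~\ref{app:long}. Hence $\J_n>0$ for $n\ge1$, and both $X(0)$ and $Z(0)=\J_2+2\J_4+\dots$ are positive. Their ratio is $\cot\alpha=\epsilon/4+\mathcal O(\epsilon^3)$, and
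\begin{equation}
\min_{\theta-\phi}\mathcal A=\tfrac12\sin\alpha\cos\alpha>0,\qquad \tfrac12\sin\alpha\cos\alpha=\frac\epsilon8+\mathcal O(\epsilon^3).
\end{equation}

\subsection{Order $N$ AM vs. earlier approximations}

Table~\ref{tab} evaluates Eq.~\eqref{main} at parameter values taken from the figures of Ref.~\cite{CS}. The last three rows lie outside the small-parameter regime of that work. They are a strong resonant field, the crossover $\OR=\Delta$ between its two schemes, and a strong slow field.

\begin{table}[h]
\caption{\label{tab}The bound of Theorem~\ref{th:long}, obtained from Eq.~\eqref{delta} and rounded upwards.}
\begin{ruledtabular}
\begin{tabular}{lccccl}
Case&$\epsilon$&$\nu$&$m$&$N$&Bound on $\|U-U_N\|$\\ \hline
$\Delta=0$&$0.1$&$1$&1&3&$3.5\times10^{-4}+4.9\times10^{-7}\,\OR t$\\
$\Delta=0$&$0.1$&$1$&1&5&$1.3\times10^{-7}+9.2\times10^{-14}\,\OR t$\\
$\Delta=0$&$0.9$&$1$&2&7&$4.1\times10^{-4}+1.5\times10^{-7}\,\OR t$\\
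$\OR/\Delta=1$, $\mu=0.01$&$2/101$&$99/101$&1&3&$2.6\times10^{-6}+1.4\times10^{-10}\,\OR t$\\
$\OR/\Delta=-0.5$, $\mu=0.4$&$4$&$9$&15&22&$1.7\times10^{-4}+1.3\times10^{-8}\,\OR t$
\end{tabular}
\end{ruledtabular}
\end{table}

The highest-order bound written out by Dey \textit{et al.}~\cite{Dey} is for their third order Hamiltonian at $\Delta=0$. Keeping the leading power of $\epsilon$ in each term, their bound and Eq.~\eqref{main} with $N=3$ read, respectively,
\begin{equation}
\frac\epsilon2+\frac{3\epsilon^3}{128}\,\OR t\qquad\text{and}\qquad\frac{21\epsilon^3}{64}+\frac{45\epsilon^5}{1024}\,\OR t .
\end{equation}
Their approximant is simpler than ours. It is generated by a constant Hamiltonian in the rotating frame and omits the fast motion, which accounts for its first term. The second term limits the time of validity. At order $N$ it is $\mathcal O(\epsilon^N)\OR t$ in their estimates and $\mathcal O(\epsilon^{2N-1})\OR t$ in Eq.~\eqref{orders}.

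For the Floquet matrix, the cutoff proved in Ref.~\cite{Mizuta} for general Hamiltonians is here of order $\nu+\epsilon$ plus the logarithm of the inverse error. It diverges as $\omega\to0$, whereas the order in Theorem~\ref{th:uniform} stays bounded for $\Omega>0$.

\section{Conclusion}
\label{sec:conclusion}

A single AM describes semiclassical Rabi oscillations both at and away from resonance. It is unitary at every order, and it converges for every detuning and field strength, with the explicit bounds~\eqref{main} and~\eqref{uniform}. The order needed for a given error per period is controlled by $\OR/\Sigma$ alone.

At infinite order the method gives the exact oscillation frequency, a sum rule for the resonances, and a uniform $1\%$ enclosure of the Bloch--Siegert shift. With two renormalized constants, the RWA formulas for population transfer and for coherent phase control become exact at every half period.

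The propagator~\eqref{UN} still contains one scalar integral, which we have not reduced to elementary functions. The proofs use the three-term recurrence of a monochromatic field in a 2LS, and they do not cover pulses or more levels.

\appendix

\section{More equations for order $N$ AM}
\label{app:U}

Let $\bS$ be any smooth periodic vector without zeros, with residual $\br$ and direction $\bn$. Let $V$ be built from it by Eqs.~\eqref{Wf} and~\eqref{UN}. Since $V\in SU(2)$ and $V(0)=1$, it is the propagator of $\frac12(\bh+\bu)\cdot\sig$ for some real vector $\bu(\tau)$. We compute $\bu$, as in transitionless driving~\cite{Berry}.

Let $\chi_{\bp}$ be a unit spinor with Bloch vector $\bp$. In polar angles $(\vartheta,\varphi)$ of $\bn$ about $\bp$, the spinor $\chi=W\chi_{\bp}$ has components $(\cos\frac\vartheta2,\,e^{i\varphi}\sin\frac\vartheta2)$. Its Bloch vector is $\bn$, and
\begin{equation}
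-2i\langle\chi|\chi'\rangle=(1-\cos\vartheta)\varphi'=\frac{\bp\cdot(\bn\times\bn')}{1+\bp\cdot\bn}.
\end{equation}
The state $\zeta=V\chi(0)=\exp(-\frac i2\int_0^\tau f)\,\chi$ also has Bloch vector $\bn$. Therefore
\begin{equation}
\bn'=(\bh+\bu)\times\bn,\qquad (\bh+\bu)\cdot\bn=2i\langle\zeta|\zeta'\rangle=f+2i\langle\chi|\chi'\rangle=\bh\cdot\bn .
\end{equation}
So $\bu\perp\bn$, and $\bu\times\bn$ is the part of $\br/|\bS|$ orthogonal to $\bn$. This gives
\begin{equation}\label{duhamel}
\bu=\frac{\bn\times\br}{|\bS|},\qquad \|U(\tau)-V(\tau)\|\le\frac12\int_0^\tau|\bu| ,
\end{equation}
where the inequality follows by integrating $(U^\dagger V)'=-\frac i2U^\dagger(\bu\cdot\sig)V$. Since $\bu$ does not depend on $\bp$, neither does $V$.

Now let $\bS=\bS[c]$ have a single nonzero residual coefficient $R_j$. By Eq.~\eqref{residual}, $|\br|\le2|R_j|$ and $\int_0^{\pi/2}|\br|=2|R_j|$. The length $|\bS|$ is even and $\pi$-periodic, so it takes all its values on $[0,\pi/2]$. Its maximum is at least $\|\bS\|_2$. Its rate of change is at most $|\br|$, because $\bS\cdot\bS'=\bS\cdot\br$. Hence, if $\|\bS\|_2>2|R_j|$,
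\begin{equation}\label{lower}
\min_\tau|\bS|\ge\|\bS\|_2-2|R_j|>0,\qquad \frac{|\bu|}{2}\le\frac{|R_j|}{\|\bS\|_2-2|R_j|}.
\end{equation}
With $|R_{N+1}|=\epsilon c_N$, Eqs.~\eqref{duhamel} and~\eqref{lower} give Eq.~\eqref{basic}.

\section{More equations for long times}
\label{app:long}

We prove Theorem~\ref{th:long} by comparing both $U$ and $U_N$ with an auxiliary propagator $\hat U$. This avoids the exact Floquet states, which are very sensitive to the parameters near a narrow multiphoton resonance.

\textit{Ratios.} For $m<n\le N$, the ratios $\rho_n=c_n/c_{n-1}$ obey
\begin{equation}\label{ratio}
\rho_n=\frac{\epsilon}{d_n-\epsilon\rho_{n+1}},\qquad \rho_{N+1}=0 .
\end{equation}
Downward induction gives $0<\rho_n\le\epsilon/(d_n-\epsilon/2)\le1/2$. The right side of Eq.~\eqref{ratio} increases with $\rho_{n+1}$, so each $\rho_n$ increases with $N$. Its limit $\hat\rho_n$ obeys the same recursion and the same bounds for all $n>m$.

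\textit{The auxiliary sequence.} Rescale $c$ by a positive factor so that $c_m=1$. Define $\hat c_n=c_n$ for $n\le m$, and $\hat c_n=\hat\rho_{m+1}\cdots\hat\rho_n$ for $n>m$. A hat marks every quantity built from $\hat c$. We have $c_N\le\delta_N$ and $\hat c_{N+1}\le\delta_{N+1}$.

Put $q_n=\hat c_n-c_n$. The only nonzero residual coefficient of $\hat c$ is $\hat R_m=-\epsilon q_{m+1}$. Both sequences satisfy the recurrence for $m<n\le N$, so $c_n\hat c_{n+1}-c_{n+1}\hat c_n$ has the same value at $n=m$ and at $n=N$. Thus
\begin{equation}\label{casor}
q_{m+1}=c_N\hat c_{N+1}>0,\qquad |R_{N+1}|\le\epsilon\delta_N,\qquad |\hat R_m|\le\epsilon\delta_N\delta_{N+1}.
\end{equation}
Since $c_m=\hat c_m=1$ and $m\ge1$, both vectors have $\|\cdot\|_2\ge\sqrt2$. Because $\sqrt2-2/5>1$, Eq.~\eqref{lower} yields
\begin{equation}\label{ubounds}
|\bS_N|>1,\qquad|\hat\bS|>1,\qquad \tfrac12|\bu|\le\epsilon\delta_N,\qquad \tfrac12|\hat\bu|\le\epsilon\delta_N\delta_{N+1}.
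\end{equation}
In particular, by Eq.~\eqref{duhamel},
\begin{equation}\label{first}
\|U-\hat U\|\le\epsilon\delta_N\delta_{N+1}\,\tau .
\end{equation}

\textit{The angle between the two vectors.} We have $q_n=0$ for $n\le m$, and $q_{n+1}=(d_n/\epsilon)q_n-q_{n-1}$ for $m<n\le N$. As $d_n/\epsilon\ge5/2$, induction gives $q_{n+1}\ge2q_n>0$ in this range. For $n>N$, $q_n=\hat c_n$ decreases by at least a factor of two at each step. Hence
\begin{equation}
0\le q_n\le2^{-|n-N-1|}\,\delta_{N+1},\qquad \sum_nq_n\le3\delta_{N+1}.
\end{equation}
For odd $n>m$, $d_n>0$ implies $\nu/n<1$. Equation~\eqref{ansatz} then gives $|\hat\bS-\bS_N|\le6\delta_{N+1}\le3/5$. So the angle $\gamma(\tau)$ between the two vectors is acute, $\sin\gamma\le6\delta_{N+1}$ and $\cos\gamma\ge4/5$. Using $\arcsin x\le1.08\,x$ on $[0,3/5]$,
\begin{equation}\label{gamma}
\gamma\le7\delta_{N+1},\qquad \tan\frac\gamma2=\frac{\sin\gamma}{1+\cos\gamma}\le\frac{10}3\delta_{N+1}.
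\end{equation}

\textit{The relative phase.} Let $\zeta$ and $\hat\zeta$ be the states of Appendix~\ref{app:U} for $U_N$ and $\hat U$. Their overlap $z=\langle\hat\zeta|\zeta\rangle$ has modulus $\cos(\gamma/2)$, and we choose the initial phases so that $z(0)>0$. It obeys
\begin{equation}
z'=\tfrac i2\,\langle\hat\zeta|(\hat\bu-\bu)\cdot\sig|\zeta\rangle .
\end{equation}
Since $\bu\perp\bn$, the spinor $(\bu\cdot\sig)\zeta$ is orthogonal to $\zeta$ and has norm $|\bu|$. Its overlap with $\hat\zeta$ therefore has modulus $|\bu|\sin(\gamma/2)$. The same holds with the roles exchanged. By Eqs.~\eqref{ubounds} and~\eqref{gamma},
\begin{equation}
|(\arg z)'|\le\tfrac12\big(|\bu|+|\hat\bu|\big)\tan\frac\gamma2\le\frac{11}{3}\,\epsilon\delta_N\delta_{N+1}.
\end{equation}
Also $\|\zeta-\hat\zeta\|\le2\sin(\gamma/4)+|\arg z|\le\gamma/2+|\arg z|$.

The difference of two $SU(2)$ matrices is a multiple of a unitary matrix, so its norm is attained on every unit spinor. Using $\zeta(0)$,
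\begin{equation}
\|U_N-\hat U\|\le\|\zeta(\tau)-\hat\zeta(\tau)\|+\|\zeta(0)-\hat\zeta(0)\|\le7\delta_{N+1}+\frac{11}3\,\epsilon\delta_N\delta_{N+1}\,\tau .
\end{equation}
Adding Eq.~\eqref{first} and using $\epsilon\tau=\OR t$ proves Eq.~\eqref{main}.

\section{More equations for the uniform bound}
\label{app:uniform}

To prove Theorem~\ref{th:uniform}, it suffices to show that
\begin{equation}\label{etaK}
\eta_N\le\frac{2\mu K}{\sinh K\beta}.
\end{equation}
The right side is at most $1/4$ by hypothesis, so Eq.~\eqref{basic} gives the first inequality in Eq.~\eqref{uniform}. The second follows from $2\sinh K\beta\ge(2\sinh\beta)^K=(2\mu)^{-K}$. Put $\kappa=(1+\nu)/2$, so that $\kappa/\epsilon=2\sinh\beta$.

\textit{Case $\nu\ge2K$.} Here $N=K$, and $d_1,\dots,d_K$ alternate in sign. The coefficient $c_{K-1}$ has the sign of $d_Kc_K$. If $c_n$ has the sign of $d_{n+1}c_{n+1}$, then $d_nc_n$ has the sign of $-c_{n+1}$. The two terms in Eq.~\eqref{rec} then add without cancellation, and $c_{n-1}$ has the sign of $d_nc_n$. By induction,
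\begin{equation}\label{nocancel}
|c_{n-1}|=\frac{|d_n|}{\epsilon}|c_n|+|c_{n+1}|,\qquad 1\le n\le K .
\end{equation}
Let $b_n=|c_n|$ for even $n$, and $b_n=\kappa|c_n|/n$ for odd $n$. Since $\nu\ge2K\ge2$, we have $\kappa^2\le9\nu^2/16\le\nu^2-K^2$, so $|d_n|\ge\kappa^2/n$ for odd $n\le K$. For even $n$, Eq.~\eqref{nocancel} reads $(n-1)b_{n-1}=(\kappa/\epsilon)\,nb_n+(n+1)b_{n+1}$. For both parities, therefore,
\begin{equation}
b_{n-1}\ge2\sinh\beta\;b_n+b_{n+1},\qquad b_{K+1}=0 .
\end{equation}
The numbers $F_j=[e^{j\beta}-(-1)^je^{-j\beta}]/(2\cosh\beta)$ satisfy $F_0=0$, $F_1=1$ and $F_{j+1}=2\sinh\beta\,F_j+F_{j-1}$. Hence $b_0\ge F_{K+1}b_K$. As $K$ is odd, $F_{K+1}=\sinh[(K+1)\beta]/\cosh\beta\ge\sinh K\beta$. Thus
\begin{equation}
\eta_K\le\frac{\epsilon c_K}{|c_0|}=\frac{\epsilon K}{\kappa}\,\frac{b_K}{b_0}\le\frac{2\mu K}{\sinh K\beta}.
\end{equation}

\textit{Case $\nu<2K$.} Now $\epsilon<3\mu K$ and $\kappa<K+1$. Let $l=N-K\ge(3+6\mu)K$. For $n>l$,
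\begin{equation}
d_n\ge n-\nu>K+1+6\mu K>\kappa+2\epsilon=2\epsilon(1+\sinh\beta)\ge2\epsilon\cosh\beta .
\end{equation}
Downward induction in Eq.~\eqref{ratio} gives $0<\rho_n\le e^{-\beta}$ for $l<n\le N$. Therefore
\begin{equation}
\eta_N\le\frac{\epsilon c_N}{\sqrt2\,c_l}\le\frac{3\mu K}{\sqrt2}\,e^{-K\beta}\le\frac{2\mu K}{\sinh K\beta}.
\end{equation}

\section{More equations for infinite order AM}
\label{app:exact}

To prove Theorem~\ref{th:exact}, we start from the exact propagator and define real $a$ and $\bS=(X,Y,Z)$ by
\begin{equation}
M(\tau)=i\sigma_zU(\tau+\pi,\tau)=a+i\,\bS(\tau)\cdot\sig\in SU(2).
\end{equation}
We show that the Fourier coefficients of this $\bS$ are the limits of the $c_n$.

\textit{Symmetries.} From $\sigma_zH(\tau+\pi)=H(\tau)\sigma_z$ we obtain $M'=-i[H,M]$ and $M(\tau+\pi)=\sigma_zM(\tau)\sigma_z$. So $a$ is constant and $\bS$ solves Eq.~\eqref{bloch}. Moreover, $X$ and $Y$ contain only odd harmonics, and $Z$ only even ones.

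Since $H$ is a symmetric matrix and is even in $\tau$, $U(\tau_2,\tau_1)^T=U(-\tau_1,-\tau_2)$. This gives $M(-\tau)=M(\tau)^T$, so $X$ and $Z$ are even functions and $Y$ is odd. Together with $X'=-\nu Y$, these facts show that $\bS=\bS[\J]$ for a real sequence $\J$ with all $R_n=0$.

\textit{Normalization.} Let $|-\rangle$ be the unit eigenvector of $\sigma_x$ with eigenvalue $-1$. From $U(\tau+\pi,\tau)=-i\sigma_zM$ we get $\langle-|U(\tau+\pi,\tau)|-\rangle=Z+iY$. For $n\ge0$, the coefficient of $e^{in\tau}$ in this function is $\J_n$.

We expand in the term $\nu\sigma_z/2$ of $H$, which exchanges the two eigenvectors of $\sigma_x$. The Dyson series is
\begin{equation}\label{dyson}
Z+iY=\sum_{k=0,2,4,\dots}\Big(\frac{-i\nu}{2}\Big)^k\int_{0<s_1<\dots<s_k<\pi}d^ks\;\exp\Big[-i\epsilon\int_0^\pi\varsigma(s)\cos(\tau+s)\,ds\Big].
\end{equation}
Here $\varsigma(s)=\pm1$ starts at $+1$ and changes sign at each $s_j$. The inner integral is a sinusoid in $\tau$, say $-w\sin(\tau+\tau_0)$, with
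\begin{equation}
w=\max_\tau\Big|\int_0^\pi\varsigma(s)\cos(\tau+s)\,ds\Big|\le2 .
\end{equation}
Equality requires $\varsigma(s)=\pm\,\mathrm{sgn}\cos(\tau+s)$ almost everywhere for some $\tau$. That function changes sign at most once in $(0,\pi)$, so $w<2$ whenever $k\ge2$. For $k=0$ we have $w=2$ and $\tau_0=0$.

The $n$th Fourier coefficient of the exponential in Eq.~\eqref{dyson} is $e^{in\tau_0}J_n(\epsilon w)$, and $|J_n(x)|\le(x/2)^n/n!$ for $x\ge0$. Hence
\begin{equation}
\frac{n!}{\epsilon^n}\,\big|\J_n-J_n(2\epsilon)\big|\le\sum_{k=2,4,\dots}\Big(\frac\nu2\Big)^k\int d^ks\,\Big(\frac w2\Big)^n .
\end{equation}
The right side is dominated by the series of $\cosh(\pi\nu/2)$, and it tends to zero by dominated convergence. Since $n!\,J_n(2\epsilon)/\epsilon^n\to1$, we conclude that $n!\,\J_n/\epsilon^n\to1$. In particular, $\bS\ne0$.

\textit{The limit $N\to\infty$.} For $1\le n\le N$, both $D_n=n!\,c_n/\epsilon^n$ and $D_n=n!\,\J_n/\epsilon^n$ satisfy
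\begin{equation}\label{Drec}
D_{n-1}=\frac{d_n}{n}D_n-\frac{\epsilon^2}{n(n+1)}D_{n+1}.
\end{equation}
The first sequence has $D_N=1$ and $D_{N-1}=d_N/N$. So the difference $E_n$ of the two sequences satisfies $E_N\to0$ and $E_{N-1}\to0$ as $N\to\infty$. By Eq.~\eqref{Drec},
\begin{equation}
\max(|E_{n-1}|,|E_n|)\le\Big(1+\frac{\nu^2+\epsilon^2}{n^2}\Big)\max(|E_n|,|E_{n+1}|).
\end{equation}
The product of these factors over all $n$ is finite, so $c_n\to\J_n$ for every $n$.

\textit{The scalar part.} We have $a=\frac12\mathrm{tr}\,M(0)$ and $\partial_\nu U(\pi)=-\frac i2U(\pi)\int_0^\pi U(s)^\dagger\sigma_zU(s)\,ds$. Since $M(s)=U(s)M(0)U(s)^\dagger$,
\begin{equation}
\frac{\partial a}{\partial\nu}=-\frac i4\int_0^\pi\mathrm{tr}[M(s)\sigma_z]\,ds=\frac12\int_0^\pi Z\,ds=\frac\pi2\J_0 .
\end{equation}
At $\nu=0$, $U(\pi)=1$ and $a=0$. Finally, $a^2+|\bS|^2=1$, and $|\bS|$ is a nonzero constant, equal to $\|\bS\|_2$. Writing $a=\cos(\pi\lambda/\omega)$ with $0<\lambda<\omega$ and using Eq.~\eqref{rms} proves Eq.~\eqref{lambda}.

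\section{More equations for the resonance frequencies}
\label{app:res}

We prove Theorem~\ref{th:res}. By Eq.~\eqref{Drec}, the order $N$ coefficient $c_0$ is the determinant of the symmetric tridiagonal $N\times N$ matrix with diagonal entries $d_n/n$ and entries $\epsilon/\sqrt{n(n+1)}$ at $(n,n+1)$.

Take $N$ even and group the indices by parity. The even block is the identity, and the odd block is $1-\nu^2A$. The block connecting them is $\epsilon L$, where $L_{n,n\pm1}=1/\sqrt{n(n\pm1)}$ for even $n$. Direct multiplication gives $L^TL=B$. Eliminating the even indices yields
\begin{equation}
c_0=\det\big(1-G/\omega^2\big)_{n,n'<N},\qquad G=\Omega^2A+\OR^2B .
\end{equation}
The operators $A$ and $B$ are positive, with $\mathrm{tr}\,A=\pi^2/8$ and $\mathrm{tr}\,B=\sum_{n\ge1}1/[n(n+1)]=1$. So $G$ is of trace class, and its finite sections converge to it in trace norm. The Fredholm determinant is continuous in that norm and equals the product over the eigenvalues~\cite{Simon}. This proves the product in Eq.~\eqref{sumrule}. The sum rule is the value of $\mathrm{tr}\,G$.

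The block of $G$ on the indices $1$ and $3$ is
\begin{equation}
G_0=\begin{pmatrix}\Omega^2+\OR^2/2&\OR^2/\sqrt{12}\\ \OR^2/\sqrt{12}&\Omega^2/9+\OR^2/4\end{pmatrix}.
\end{equation}
Its larger eigenvalue is $\omega_*^2$, so $\omega_1\ge\omega_*$ by the variational principle. We also have
\begin{equation}\label{starlow}
\omega_*^2\ge\Omega^2+\tfrac12\OR^2,\qquad \omega_*^2\ge\tfrac59\Omega^2+\Big(\tfrac38+\sqrt{\tfrac{19}{192}}\Big)\OR^2\ge\tfrac59\Omega^2+0.68\,\OR^2 .
\end{equation}
Let $G_1$ be the block on the indices $n\ge5$. The corresponding block of $B$ has trace $1/4$, so $G_1\le\Omega^2/25+\OR^2/4$. Hence $\omega_1^2-G_1\ge0.43\,\OR^2$.

The two blocks are coupled only by $G_{35}=\OR^2/\sqrt{240}$. Eliminating $G_1$ shows that $\omega_1^2$ is an eigenvalue of $G_0+\mathrm{diag}(0,s)$, where
\begin{equation}
0\le s=G_{35}^2\big[(\omega_1^2-G_1)^{-1}\big]_{55}\le\frac{\OR^2}{240\times0.43}<\frac{\OR^2}{100}.
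\end{equation}
Adding $s$ raises the mean of the two diagonal entries by $s/2$. It also reduces their difference, which was at least $\OR^2/4$. The larger eigenvalue therefore rises by at most $s/2$. With Eq.~\eqref{starlow},
\begin{equation}
\omega_1^2-\omega_*^2\le\frac{\OR^2}{200}\le\frac{\omega_*^2-\Omega^2}{100}.
\end{equation}
Dividing by $\omega_1+\omega_*\ge\omega_*+\Omega$ proves Eq.~\eqref{BS}.

\end{document}
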